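\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\VG}{\mathrm{Vec}^G}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\X}{\mathbf{X}}
\title[A short proof of generic equivariant controllability]{A short proof of generic controllability for equivariant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agrachev and Letrouit proved that two generic vector fields commuting with the action of a compact Lie group are controllable in every stratum of the orbit space, and that they control finite ensembles in the strata of dimension at least two. We give one short proof of both results and of their refinements on the manifold itself.

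In a flow box of the first field, we replace the second field by a polynomial in time and add a small iterated primitive of an arbitrary field. A single iterated bracket then returns a multiple of that field, and a Baire argument finishes the proof. Neither analyticity nor jet transversality is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{A motivating example}\label{s:example}
Consider two identical particles $x_1,x_2$ on a line, and set $u=(x_1+x_2)/2$ and $w=(x_1-x_2)/2$. A law of motion which ignores the labels is a vector field $a\,\partial_u+b\,\partial_w$ with $a$ even and $b$ odd in $w$. No such law can merge the particles or split them. The unlabelled configurations therefore fall into two invariant pieces, the line $w=0$ and the half-plane $|w|>0$. One would like to move freely in each piece by switching between two fixed laws $X$ and $Y$, and for this one needs many independent Lie brackets.

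Suppose that $X=\partial_u$, so that $\ad_X=[X,\cdot\,]$ is differentiation in $u$. Let $Z$ be any law that we would like to obtain as a bracket. Approximate $Y$ by a field $P$ which is polynomial in $u$, say of degree less than $n$, and let $I$ be obtained by integrating $Z$ in $u$, $n$ times. Both operations can be done without disturbing the parities in $w$, and
\begin{equation}\label{e:idea}
\ad_X^{\,n}(P+\e I)=\e Z .
\end{equation}
So an arbitrarily small change of $Y$ puts $Z$ in the Lie algebra generated by $X$ and $Y$. This is an identity between vector fields. It holds on both pieces, and at any number of points at once. We show in this paper that generic controllability, for an arbitrary compact group of symmetries, reduces to \eqref{e:idea}.

\subsection{Main results}\label{s:main}
Let $G$ be a compact Lie group acting smoothly on a second countable smooth manifold $M$, and let $\pi:M\to M_G=M/G$ be the projection. The \emph{type} of an orbit $Gx$ is the conjugacy class of the isotropy group $G_x$. A \emph{stratum} of $M_G$ is a connected component of the set of orbits of a given type.

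We write $\VG(M)$ for the Lie algebra of smooth \emph{equivariant} vector fields, those with $g_*X=X$ for all $g\in G$. With the topology of $C^\infty$ convergence on compact sets, it is a separable Fr\'echet space. The strata are manifolds, and each $X\in\VG(M)$ induces a vector field $\bar X$ on each of them (Lemma \ref{l:tubes}). The induced fields form the space $\VG(M_G)$, which carries the quotient topology. Flows $e^{tX}$ are local flows, and a set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{definition}[Controllability in strata]
A tuple $(\bar X_1,\ldots,\bar X_k)\in\VG(M_G)^k$ is controllable in strata if any point of $M_G$ can be sent to any other point of its stratum by a map of the form
\begin{equation}\label{e:word}
e^{t_1\bar X_{i_1}}\circ\cdots\circ e^{t_m\bar X_{i_m}},\qquad t_1,\ldots,t_m\in\R,\quad i_1,\ldots,i_m\in\{1,\ldots,k\}.
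\end{equation}
\end{definition}

\begin{theorem}\label{t:one}
For every $k\geq2$, the tuples which are controllable in strata form a residual subset of $\VG(M_G)^k$.
\end{theorem}

The second result concerns several points driven by a common control.

\begin{definition}[Simultaneous controllability in strata]\label{d:many}
A tuple in $\VG(M_G)^k$ is simultaneously controllable in strata if the following holds for every $N\geq1$. Let $(q_1,\ldots,q_N)$ and $(q_1',\ldots,q_N')$ each consist of $N$ distinct points of $M_G$, and assume that for each $j$ the points $q_j,q_j'$ lie in a common stratum of dimension at least $2$. Then one map of the form \eqref{e:word} sends $q_j$ to $q_j'$ for all $j$.
\end{definition}

\begin{theorem}\label{t:many}
For every $k\geq2$, the tuples which are simultaneously controllable in strata form a residual subset of $\VG(M_G)^k$.
\end{theorem}

When $M$ and the action are real analytic, these are Theorems 1.3 and 1.5 of Agrachev and Letrouit \cite{AL}.\footnote{Statement numbers refer to the arXiv version of \cite{AL}.} Our contribution is the proof. It also gives the stronger statements on $M$ itself, \cite[Theorems 3.3, 3.4 and 4.1]{AL}; see Section \ref{s:stronger}. It avoids the analyticity assumption, a point raised in \cite[Section 1.4]{AL}, and it applies to proper actions of non-compact groups as well (Remark \ref{r:proper}). For applications to particle systems and neural networks we refer to \cite[Section 2]{AL}.

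\subsection{Bibliography}
For trivial $G$, Theorem \ref{t:one} goes back to Lobry \cite{Lob} and Theorem \ref{t:many} to Agrachev and Sarychev \cite{AS20}. Their proofs use jet and multijet transversality. The proof in \cite{AL} passes to a module generated by analytic equivariant fields, which is locally finitely generated by a Noetherian property. It makes the coefficient matrix of the brackets have full rank by a codimension count, and assembles the local perturbations inductively. The construction is then repeated with block matrices for ensembles.

We keep the first reductions of \cite{AL}: we use the slice theorem, remove common zeros, and work in an invariant flow box of a linear combination of the fields. Perturbations which are polynomial in time also appear there. The difference is that we make the \emph{perturbed field itself} polynomial before adding a primitive, so that its contribution to a long bracket vanishes. No generators and no rank computation are then needed, and one point costs as much as $N$ points. The inductive assembly is replaced by the fact that the boundary of an open set is nowhere dense. In exchange, we get no explicit bound on the length of the brackets, whereas the construction in \cite{AL} provides one on compact sets.

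Both devices are classical elsewhere. Adding an iterated primitive to a polynomial is the mechanism behind MacLane's entire function with dense derivatives \cite{Mac} and behind the criterion of Gethner and Shapiro \cite{GS}. Discarding boundaries is the usual way to show that a semicontinuous map is generically continuous, as in Fort's theorem \cite{For}. Our polynomials come from Landau's proof of the Weierstrass theorem \cite{Lan}.

Related results are known for particular fields. A planar example in \cite{AS20} approximates a prescribed field by combinations of the brackets $\ad_X^nY$, using Hermite expansions. Jiang and Chen \cite{JC} construct two fields generating a dense Lie algebra on any compact homogeneous space. Marcotte and Bruna \cite{MB} prove simultaneous controllability, on a set of full measure, for two random softmax attention fields. We use none of these results.

\subsection{Organization of the paper}
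Section \ref{s:one} proves a statement on Lie algebras, Theorem \ref{t:lie}, and deduces Theorem \ref{t:one}. The main step is Section \ref{s:core}. Section \ref{s:many} deduces Theorem \ref{t:many} from the same statement. Apart from basic analysis and differential topology, we rely only on the Chow--Rashevskii theorem and on two textbook facts about group actions, stated in Sections \ref{s:stronger} and \ref{s:tubes}.

\section{Proof of Theorem \ref{t:one}}\label{s:one}

\subsection{A stronger statement}\label{s:stronger}
Fix $k\geq2$. For $\X=(X_1,\ldots,X_k)\in\VG(M)^k$, let $\Lie(\X)$ be the Lie algebra generated by $X_1,\ldots,X_k$. A subscript $|F$ denotes restriction of vector fields to a finite set $F$. As in \cite{AL}, let $M'$ be the set of $x\in M$ such that $\VG(M)_{|x}\subset T_x(Gx)$.

\begin{theorem}\label{t:lie}
There is a residual set $\mathcal R\subset\VG(M)^k$ such that, for every $\X\in\mathcal R$ and every finite set $F\subset M\setminus M'$ of points on distinct orbits,
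\[
\Lie(\X)_{|F}=\prod_{x\in F}\VG(M)_{|x}.
\]
\end{theorem}

We pass from brackets to trajectories with the \emph{Chow--Rashevskii theorem} \cite[Chapter 5]{AS04}. Call a family of smooth vector fields bracket generating at a point if the Lie algebra it generates spans the tangent space there. If this holds at every point of a connected manifold, then any point can be sent to any other by a finite composition of flows of the family, with times of either sign.

An \emph{equivariant leaf} is a maximal connected immersed submanifold $\Lambda\subset M$ such that $T_x\Lambda=\VG(M)_{|x}$ for all $x\in\Lambda$.

\begin{corollary}[Controllability in equivariant leaves]\label{c:leaves}
If $\X\in\mathcal R$, any two points of $M\setminus M'$ on the same equivariant leaf are joined by a finite composition of flows of $X_1,\ldots,X_k$.
\end{corollary}

\subsection{Tubes}\label{s:tubes}
We use the following two facts.
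\begin{itemize}
\item \emph{The slice theorem} (\cite[Theorem 2.4.1]{DK}, \cite[Theorem 3.5.2]{Fie}). Let $x\in M$ and $H=G_x$. For some orthogonal representation $V$ of $H$, an invariant open neighborhood of $x$ is equivariantly diffeomorphic to $G\times_HV$, with $x$ corresponding to $[e,0]$. Here $G\times_HV$ is the quotient of $G\times V$ by $(gh,v)\sim(g,hv)$, $h\in H$.
\item A finite-dimensional representation of a compact Lie group has finitely many orbit types \cite[Proposition 3.7.4]{Fie}.
\end{itemize}

We call such a neighborhood a \emph{tube} at $x$. Since a ball around $0$ is equivariantly diffeomorphic to $V$, any invariant neighborhood of $x$ contains a tube at $x$. As $M_G$ is Hausdorff, finitely many points on distinct orbits have disjoint tubes.

Write $V=\R^d\oplus W$, where $\R^d$ is the space of $H$-fixed vectors and $W$ is its orthogonal complement. The tube becomes $\R^d\times(G\times_HW)$, with trivial action on $\R^d$, and we denote its points by $[g,u,w]$. The functions $u_1,\ldots,u_d$ and $|w|^2$ are invariant, and the fields $\partial_{u_i}$ are equivariant. A \emph{cutoff} at $x$ is a function $\chi=\theta(|u|^2+|w|^2)$, where $\theta\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Extended by zero, it is smooth and invariant on $M$. For $a\in\R^d$ we set
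\[
E_a=\chi\sum_{i=1}^d a_i\,\partial_{u_i}\in\VG(M).
\]
The next lemma is standard; compare \cite[Lemma 3.9]{AL}.

\begin{lemma}\label{l:tubes}
There are countably many strata. Given a tube at $x$, the stratum $S$ of $\pi(x)$ has the following properties.
\begin{enumerate}[(i)]
\item $S$ is a manifold, and $u$ is a chart from a neighborhood of $\pi(x)$ in $S$ onto $\R^d$.
\item Each $X\in\VG(M)$ induces a smooth field $\bar X$ on $S$, with $\pi\circ e^{tX}=e^{t\bar X}\circ\pi$ on $\pi^{-1}(S)$. The map $X\mapsto\bar X$ is linear, continuous and preserves brackets, and $\bar E_a=a$ on $\{|u|\leq1\}$.
\item $x\in M'$ if and only if $\dim S=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isotropy group of $[g,u,w]$ is $gH_wg^{-1}$. If it is conjugate to $H$, then $H_w\subset H$ has the same dimension and number of components as $H$. Thus $H_w=H$, that is, $w=0$. The points of the tube with the same orbit type as $x$ therefore form the submanifold $\{w=0\}=\R^d\times G/H$, whose quotient is $\R^d$. A change of charts has the form $u\mapsto u'([e,u,0])$ and is smooth. This proves (i).

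The flow of $X$ commutes with $G$, so it preserves isotropy groups, and $X$ is tangent to $\{w=0\}$. On this submanifold the invariant functions $Xu_i$ depend only on $u$. Hence $X$ projects to the field $\bar X=\sum_i(Xu_i)\partial_{u_i}$. This gives (ii); the two flows exist for the same times because $\pi$ is proper.

If $d=0$, then $\{w=0\}=Gx$, so $x\in M'$. If $d\geq1$ and $a\neq0$, then $E_a(x)$ is not tangent to $Gx$. This proves (iii).

Finally, countably many tubes cover $M$, and each contains finitely many orbit types. The orbits of one type form a second countable, locally Euclidean space, which has countably many components.
\end{proof}

\subsection{Removing common zeros}

\begin{lemma}\label{l:zeros}
For $\X$ in a residual subset $\mathcal R_0$ of $\VG(M)^k$, the fields $\bar X_1$ and $\bar X_2$ have no common zero on any stratum of positive dimension.
\end{lemma}

\begin{proof}
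These strata are covered by countably many compact balls $C=\{|u|\leq1\}$ in the charts of Lemma \ref{l:tubes}. Having no common zero in $C$ is an open condition on $\X$, so it suffices to show that it is dense. Since $d<2d$, the image of the smooth map $(\bar X_1,\bar X_2):\R^d\to\R^{2d}$ has measure zero. Choose an arbitrarily small $(a,b)$ outside this image. Then $X_1-E_a$ and $X_2-E_b$ induce fields with no common zero in $C$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lie}}\label{s:core}
The following lemma is the general form of \eqref{e:idea}.

\begin{lemma}\label{l:key}
Let $F\subset M$ be a finite set of points on distinct orbits, and let $X\in\VG(M)$ be such that $\bar X$ has no zero on $\pi(F)$. Then $F$ has an open neighborhood $O$ with the following property. For all $Y,Z\in\VG(M)$, there are fields $Y_n\to Y$ in $\VG(M)$ and numbers $\e_n>0$ such that
\[
\ad_X^{\,2n+1}Y_n=\e_nZ\quad\text{on }O.
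\]
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{t:lie}]
Fix a Riemannian metric on $M$, a countable dense set $\mathcal D\subset\VG(M)$, and a countable base $\mathcal B$ of relatively compact open subsets of $M$, stable under finite unions. For $B\in\mathcal B$, $Z\in\mathcal D$ and rational $\delta>0$, let
\[
\mathcal U(B,Z,\delta)=\Bigl\{\X\in\VG(M)^k \;:\; \sup_B|L-Z|<\delta\ \text{ for some }L\in\Lie(\X)\Bigr\}.
\]
This set is open, because a fixed linear combination of iterated brackets depends continuously on $\X$. Its boundary is therefore closed and nowhere dense. Remove these countably many boundaries from $\mathcal R_0$, and call the remaining residual set $\mathcal R$. By construction,
\begin{equation}\label{e:closure}
\mathcal R\cap\overline{\mathcal U(B,Z,\delta)}\subset\mathcal U(B,Z,\delta).
\end{equation}

Let $\X\in\mathcal R$ and let $F$ be as in the theorem. By Lemmas \ref{l:tubes}(iii) and \ref{l:zeros}, at each point of $\pi(F)$ the field $\bar X_1+c\bar X_2$ vanishes for at most one $c\in\R$. Choose $c$ different from these values and set $X=X_1+cX_2$. Take $O$ from Lemma \ref{l:key}, and $B\in\mathcal B$ with $F\subset B\subset O$.

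Given $Z\in\mathcal D$, apply the lemma with $Y=X_2$. The tuples
\[
(X-cY_n,\;Y_n,\;X_3,\ldots,X_k)
\]
converge to $\X$. The Lie algebra of the $n$-th tuple contains $\e_n^{-1}\ad_X^{2n+1}Y_n$, which equals $Z$ on $B$. So these tuples lie in $\mathcal U(B,Z,\delta)$ for every $\delta$, and by \eqref{e:closure} so does $\X$.

As $Z$ and $\delta$ are arbitrary, $\Lie(\X)_{|F}$ is a dense linear subspace of the finite-dimensional space $\VG(M)_{|F}$, and hence equals it. Cutoffs in disjoint tubes show that $\VG(M)_{|F}=\prod_{x\in F}\VG(M)_{|x}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Step 1: an invariant flow box.} Take disjoint tubes at the points of $F$. In the tube at $x$, some coordinate satisfies $(Xu_i)(x)\neq0$. Setting $f=\pm u_i$ there, we get an invariant function on the union of the tubes with $f=0$ and $Xf>0$ on $F$.

Choose $0<T\leq1/2$ and an open neighborhood $\Sigma$ of $F$ in the hypersurface $\{f=0,\ Xf>0\}$ such that $e^{tX}y$ is defined and lies in $\{Xf>0\}$ for $y\in\Sigma$ and $|t|<2T$. By equivariance we may replace $\Sigma$ by $G\Sigma$. The map $(t,y)\mapsto e^{tX}y$ on $(-T,T)\times\Sigma$ is a local diffeomorphism, since $X$ is transverse to $\Sigma$. It is injective, since $f(e^{tX}y)\neq0$ for $0<|t|<2T$. It thus identifies an invariant open neighborhood of $F$ with
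\[
\Omega=(-T,T)\times\Sigma,\qquad\text{where}\quad X=\partial_t\quad\text{and}\quad g(t,y)=(t,gy).
\]
For fixed $y$, a vector field on $\Omega$ is a function of $t$ with values in the fixed vector space $\R\oplus T_y\Sigma$, and $\ad_X$ is differentiation in $t$. Adding cutoffs in disjoint tubes inside $\Omega$, we get an invariant $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open neighborhood $O$ of $F$.

\smallskip
\emph{Step 2: a polynomial plus a primitive.} Let $\kappa_n(s)=c_n(1-s^2)^n$, with $c_n$ chosen so that $\int_{-1}^1\kappa_n=1$. Define two smooth vector fields on $\Omega$ by
\[
P_n(t,y)=\int_{-T}^{T}\kappa_n(t-s)\,(\chi Y)(s,y)\,ds,
\qquad
I_n(t,y)=\int_0^t\frac{(t-s)^{2n}}{(2n)!}\,Z(s,y)\,ds .
\]
Both are equivariant, because $G$ acts only on $y$. The first is a polynomial in $t$ of degree at most $2n$, and the second satisfies $\partial_t^{2n+1}I_n=Z$.

Extend $\chi Y$ by zero to $\R\times\Sigma$. Since $2T\leq1$, on $\Omega$ we have
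\[
P_n(t,y)=\int_{-1}^1\kappa_n(s)\,(\chi Y)(t-s,y)\,ds .
\]
The probability measures $\kappa_n(s)\,ds$ on $[-1,1]$ concentrate at $0$, and derivatives pass under the integral. Hence $P_n\to\chi Y$ in $C^\infty$ on compact subsets of $\Omega$. Since $\VG(M)$ is metrizable, we can choose $\e_n>0$ so small that $\e_n\chi I_n\to0$. Then
\[
Y_n=(1-\chi^2)\,Y+\chi\,(P_n+\e_nI_n)
\]
belongs to $\VG(M)$ and converges to $Y$. On $O$ we have $Y_n=P_n+\e_nI_n$, so $\ad_X^{2n+1}Y_n=\e_nZ$ there.
\end{proof}

\subsection{Proof of Corollary \ref{c:leaves} and of Theorem \ref{t:one}}

\begin{proof}[Proof of Corollary \ref{c:leaves}]
Any two points of a leaf $\Lambda$ are joined by flows of equivariant fields, so $\pi(\Lambda)$ lies in one stratum. By Lemma \ref{l:tubes}(iii), a leaf which meets $M\setminus M'$ is contained in it. On such a leaf, $X_1,\ldots,X_k$ are bracket generating by Theorem \ref{t:lie} with $F$ a single point, and the Chow--Rashevskii theorem applies.
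\end{proof}

It remains to pass to the quotient. For strata $S_1,\ldots,S_N$ of positive dimension, not necessarily distinct, consider the manifold
\begin{equation}\label{e:Q}
Q=\{(q_1,\ldots,q_N)\in S_1\times\cdots\times S_N \;:\; q_i\neq q_j\text{ for }i\neq j\}.
\end{equation}
A field $\bar X\in\VG(M_G)$ defines a field $\bar X^N=(\bar X,\ldots,\bar X)$ on $Q$. Brackets and flows of such fields are computed componentwise.

\begin{corollary}\label{c:quotient}
For $(\bar X_1,\ldots,\bar X_k)$ in a residual subset of $\VG(M_G)^k$, the fields $\bar X_1^N,\ldots,\bar X_k^N$ are bracket generating at every point of every manifold \eqref{e:Q}, for every $N\geq1$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:tubes}(ii), every tangent vector to a stratum is a value of an induced field. Apply Theorem \ref{t:lie} to a set $F$ of lifts of $q_1,\ldots,q_N$, which avoids $M'$ by Lemma \ref{l:tubes}(iii). It follows that the conclusion holds for every tuple induced by an element of $\mathcal R$.

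For a compact set $C\subset Q$, let $\mathcal G_C\subset\VG(M_G)^k$ be the set of tuples for which bracket generation holds on $C$. Its preimage in $\VG(M)^k$ is open, since finitely many brackets suffice on $C$. This preimage contains $\mathcal R$, so it is dense by Baire's theorem. The projection $\VG(M)^k\to\VG(M_G)^k$ is continuous, open and onto, so $\mathcal G_C$ is open and dense. There are countably many manifolds $Q$, each a countable union of compact sets $C$, and we intersect the corresponding sets $\mathcal G_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
A stratum of dimension $0$ is a single point. On any other stratum, apply Corollary \ref{c:quotient} with $N=1$ and the Chow--Rashevskii theorem.
\end{proof}

\section{Proof of Theorem \ref{t:many}}\label{s:many}
Take a tuple in the residual set of Corollary \ref{c:quotient} and points $q_j,q_j'$ as in Definition \ref{d:many}. Let $S_j$ be the stratum containing $q_j$ and $q_j'$. Both $(q_1,\ldots,q_N)$ and $(q_1',\ldots,q_N')$ belong to the manifold $Q$ of \eqref{e:Q}. This manifold is obtained from the connected manifold $S_1\times\cdots\times S_N$ by removing finitely many diagonals. Each diagonal is empty or is a closed submanifold of codimension at least $2$, so $Q$ is connected. The Chow--Rashevskii theorem on $Q$ gives one map \eqref{e:word} which sends every $q_j$ to $q_j'$. \qed

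\begin{remark}[Proper actions]\label{r:proper}
All the results hold for a proper smooth action of a Lie group $G$ which need not be compact. For such an action the isotropy groups are compact, $M_G$ is Hausdorff and the slice theorem holds \cite[Chapter 2]{DK}. Compactness of $G$ entered in only two other places.

First, a cutoff is now supported in a set $GK$ with $K$ compact. Such a set is closed in $M$, and in Lemma \ref{l:key} the invariant function $|t|$ stays away from $T$ on it. This is all that the extensions by zero require. Second, in Lemma \ref{l:tubes}(ii) the map $\pi$ need not be proper. But the existence time of the flow of $X$ is constant on orbits, hence bounded below on the preimage of any compact subset of $M_G$. So trajectories of $\bar X$ still lift to $M$.
\end{remark}

\end{document}
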